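# A Rural Hospital Theorem for Repeated Matching Markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** A clearing house that meets the same hospitals every year can use future matches to enforce hiring caps that no static stable matching would respect. This paper asks when that power survives a little incomplete information. Each of $n$ hospitals is privately impatient with probability $\varepsilon$. For arbitrary additive preferences, with or without wages, and at every discount factor, I bound the average gain from blocking under any self-enforcing matching process by $\sqrt{\nu/(\varepsilon n)}$, up to a logarithmic factor. Here $\nu$ counts the market's *niches*: matches that cannot poach comparable workers from one another. The rate is attained. In large markets with continuous quality differences, self-enforcement therefore reduces to static stability, and the Rural Hospital Theorem returns. In random markets with surplus students, caps remain enforceable when preference lists are short and fail when they grow.

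## 1 Introduction

Rural hospitals have trouble attracting residents, and the Rural Hospital Theorem (Roth, 1986) says that choosing among stable matchings cannot help them. A hospital with a vacancy in one stable matching hires the same students in all of them.

Liu (2023) proposed a way around this obstacle. Hospitals return to the market every year, so a clearing house can ask urban hospitals to leave seats empty and can give bad future matches to any that refuses. He showed that in large markets almost every patient hospital can be disciplined in this way. With wages, the same logic supports no-poaching agreements (Liu, Wang and Zhang, 2023).

These schemes assume that every hospital is known to be patient. In a market with thousands of programs, some will care only about this year's class, and the clearing house will not know in advance which ones. This paper asks what dynamic enforcement can then achieve. Preferences remain public, deviations are perfectly observed, and each hospital can be treated individually. The only change is that each hospital is, with a small probability $\varepsilon$, privately impatient.

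An impatient hospital cannot be capped, and a patient one can imitate it. To deter imitation, the clearing house must keep the impatient hospitals worse off than the rest. It can do this to one hospital, by placing the students that hospital likes in jobs they prefer. The difficulty is doing it to a random set of $\varepsilon n$ hospitals at once.

**Repeated Matching.** Section 3 identifies the quantity that measures this ability. A *niche system* is a set of matches in which no hospital can poach, from another match in the set, a student about as good as its own. Let $\nu$ be the largest size of such a system. Theorem 1 bounds the instability of every self-enforcing process by roughly $\sqrt{\nu/(\varepsilon n)}$. It makes no distributional or symmetry assumption on preferences, and the bound does not depend on the discount factor. Theorem 2 shows that the rate is attained, and that the instability can take the form of extra rural hires. So the critical statistic is $\varepsilon n/\nu$, the expected number of impatient hospitals per niche.

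**Large Repeated Matching.** Section 4 turns to two standard models. Theorem 3 covers markets with arbitrary horizontal traits, idiosyncratic shocks, and a continuous quality component of any size. There every self-enforcing process is asymptotically stable. Without wages, almost every hospital hires as many students as it would in a static stable matching. Theorem 4 covers random preference lists. Caps are enforceable when lists have fixed length, but not when their length diverges. The latter case includes the one-class version of Liu's large market.

### 1.1 Related Literature

The solution concept is that of Liu (2023), extended to private discount factors. Liu, Wang and Zhang (2023) add wages, and Ali and Liu (2026) treat general coalitional games. Discount factors are commonly known in all three papers.

The closest antecedent is the anti-folk theorem of Sugaya and Wolitzky (2020) for anonymous games with a few commitment types. I take from them the idea of comparing a strategic player's payoff with what it would get by imitating a bad type. Their argument uses the fact that a deviator cannot be singled out. When identities are observed and players can communicate, cooperation can return (Sugaya and Wolitzky, 2021). Matching markets do allow individual punishments, and Liu's construction relies on them. The new step here is to bound how many such punishments can be delivered simultaneously. Other anti-folk theorems for large games rest on coarse or noisy monitoring (Green, 1980; Al-Najjar and Smorodinsky, 2001; Pai, Roth and Ullman, 2016), whereas monitoring here is perfect.

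The markets in Theorem 3 extend those of Lee (2016), who showed that idiosyncratic shocks wash out in large markets; see also Echenique, Root and Sandomirskiy (2024). Theorem 4 uses uniform versions of the random lists of Immorlica and Mahdian (2005). The proofs use the symmetrization method of Vapnik and Chervonenkis (1971) and a familiar greedy argument for dominating a directed graph with no large independent set.

## 2 Example

A region has $2h$ urban hospitals, $h$ of kind $A$ and $h$ of kind $B$, and $2h$ rural hospitals of kind $R$. Each has one seat. Every year $h$ students of kind $a$ and $h$ of kind $b$ arrive. Hospitals' values and students' rankings are as follows.

| | value to $A$ | value to $B$ | value to $R$ | student's ranking |
|---|---|---|---|---|
| $a$ | $1$ | $1/2$ | $1$ | $B\succ A\succ R$ |
| $b$ | $1/2$ | $1$ | $1$ | $A\succ B\succ R$ |

Students prefer any job to none, and rank hospitals of the same kind in a common strict order.

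**Static Stable Matchings.** Every stable matching leaves the rural hospitals empty. One, $m_H$, pairs $A$ with $a$ and $B$ with $b$, and pays urban hospitals $1$. Another, $m_S$, pairs $A$ with $b$ and $B$ with $a$, and pays them $1/2$.

**Known Patience.** Suppose all hospitals have discount factor $\delta\ge 4/5$. Each year the clearing house sends all students to rural hospitals with probability $1/4$, and otherwise uses $m_H$. After any deviation it uses $m_S$ forever. An urban hospital gains at most $1$ by deviating and loses $1/4$ in every later year, so it complies.

**A Few Impatient Hospitals.** Impatient hospitals must be exempted from the cap, and every patient hospital would like an exemption too. The clearing house can threaten to use $m_S$ if too many hospitals claim one. But a single claim is pivotal with probability of order only $1/\sqrt{\varepsilon h}$. The frequency of caps must shrink to the same order.

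**Takeaway.** If the market consists of many small, separate copies of this region, each hospital stays pivotal locally and caps survive. What matters is therefore not the size of the market, but how finely it splits into parts that can be punished separately. With general preferences these parts need not be visible as regions, and they can change with the matching. The next section defines them.

## 3 Repeated Matching Market

### 3.1 Model

**Players.** There are $n$ long-lived hospitals, and hospital $f$ has $q_f$ seats, where $1\le q_f\le q$. In each period $t=0,1,\dots$, a new cohort of $N$ students arrives. Fix $\beta\ge1$ with $N\le\beta n$.

The *state* in a period is a finite set of contracts. A contract $z$ joins a hospital $f(z)$ and a student $w(z)$. It is worth $u(z)\in[-1,1]$ to the hospital and $v(z)\in\mathbb R$ to the student. Vacancies and unemployment are worth $0$. States are public and follow an arbitrary exogenous process. A market *without wages* has at most one contract per pair, with values written $u_{fw}$ and $v_{fw}$.

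**Stage Game.** A *matching* $m$ is a set of contracts with at most one per student and at most $q_f$ per hospital. Write $m(f)$ for $f$'s contracts, $u_f(m)$ for the sum of their values, and $v_w(m)$ for student $w$'s payoff. The matching is *individually rational* if $v_w(m)\ge0$ for all $w$.

A hospital can *deviate* by replacing its contracts with any admissible set, provided that each new contract $z$ has $v(z)>v_{w(z)}(m)$. An individually rational matching is *stable* if no deviation raises the deviating hospital's payoff.

To measure instability, call a matching $m'$ a *set of offers* against $m$ if $v(z)>v_{w(z)}(m)$ for every $z\in m'$. Let $\bar u_f(m,m')$ be the highest payoff $f$ can assemble from its contracts in $m\cup m'$. Define
$$
I(m)=\frac1n\max_{m'}\sum_f\big[\bar u_f(m,m')-u_f(m)\big],
$$
where the maximum is over sets of offers. This is the largest average gain from blocking when no student is approached twice. It lies in $[0,2q]$. An individually rational matching is stable exactly when $I(m)=0$.

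**Private Patience.** Hospital $f$ is *impatient* ($\theta_f=1$) with probability $\varepsilon\in(0,1)$, independently of other hospitals and of the states. An impatient hospital has discount factor $0$, and a patient one has discount factor $\delta\in(0,1)$. Payoffs are discounted averages. Types are private and permanent.

At the outset, hospitals report their types. A *matching process* then recommends a matching in each period. The recommendation may depend on the reports, the current state, a public randomization, and the full history, including who has deviated. A *deviation plan* for a hospital specifies a stage deviation, possibly the null one, at every history.

**Definition 1.** A matching process is *self-enforcing* if:

1. every recommendation is individually rational;
2. for every profile of reports and at every history, no hospital with the discount factor it reported has a profitable deviation plan; and
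3. no hospital gains in expectation by misreporting, even if it then follows a deviation plan.

The first two conditions are Liu's. As in his Lemma 1, it suffices to check one-shot deviations in the second. Repeating static stable matchings, when they exist, is always self-enforcing.

Let $\tau$ be an independent random period with $P(\tau=t)=(1-\delta)\delta^t$. Let $m_\tau$ be the matching in that period under truthful reports and no deviations. Expectations involving $m_\tau$ are thus discounted averages over time. A patient hospital could report that it is impatient and then comply, so $E[u_f(m_\tau)\mid\theta_f=0]\ge E[u_f(m_\tau)\mid\theta_f=1]$. Therefore
$$
E[u_f(m_\tau)]\ \ge\ \frac1\varepsilon\,E[\theta_f\,u_f(m_\tau)]. \tag{1}
$$

The impossibility results use only three facts: inequality (1), individual rationality, and the absence of profitable stage deviations for impatient hospitals on the path of play. They therefore also apply to institutions that learn types from behavior rather than from reports.

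### 3.2 Niches

Fix a state and a tolerance $\gamma\ge0$. For contracts $z,z'$, write $z\to z'$ if some contract $z''$ between $f(z)$ and $w(z')$ satisfies
$$
v(z'')>v(z')\qquad\text{and}\qquad u(z'')\ge u(z)-\gamma .
$$
In words, the hospital in $z$ can poach the student in $z'$ as a near substitute for its own. Call a set of contracts *one-to-one* if its hospitals are distinct and its students are distinct.

**Definition 2.** A *niche system* is a one-to-one set of contracts, each with $u(z)>\gamma$ and $v(z)\ge0$, that contains no distinct $z,z'$ with $z\to z'$. The *niche number* $\nu_\gamma$ is the largest size of a niche system.

In Section 2 there are six kinds of pair. Among two matches of the same kind, the higher-ranked hospital can poach from the other. Hence $\nu_0\le6$, whatever $h$ is. A market made of $J$ separate regions has $\nu_0\le6J$.

### 3.3 The Limit of Self-Enforcement

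**Theorem 1.** *Take any market, any $\delta\in(0,1)$, any $\gamma\ge0$, and any integer $\nu$ with $1\le\nu\le\varepsilon n$. Put $x=\nu/(\varepsilon n)$. Every self-enforcing matching process satisfies*
$$
E[I(m_\tau)]\ \le\ q\Big[\gamma+P(\nu_\gamma>\nu)+24\sqrt x\,\log\frac{e\beta}{x}\Big],
$$
*where $\nu_\gamma$ is evaluated at the state in period $\tau$.*

The proof has three steps. First, for any matching, a set of about $\nu\log(1/x)$ students contains an available near substitute for almost every hospital's hires and offers. Second, the clearing house has few distinct ways to place so small a set of students. It cannot place them so that they are systematically less available to the random set of impatient hospitals. Third, impatient hospitals exploit whatever is available, and by (1) the average hospital does at least as well as they do. Little is then left to gain from blocking.

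The bound limits rural hiring directly.

**Observation 1.** *Consider a market without wages in which the urban hospitals have $Q$ seats. Suppose each of them values every student at $u_0>0$ or more, and every student prefers any urban job to every other outcome. Then in any matching $m$, at most $\max\{N-Q,0\}+nI(m)/u_0$ students work outside urban hospitals.*

To see this, suppose $R$ students are outside urban hospitals. There are then $R-(N-Q)$ urban vacancies. So $R-\max\{N-Q,0\}$ of these students can be offered distinct vacancies, each offer gaining at least $u_0$.

The next result shows that the rate in Theorem 1 is right up to the logarithm.

**Theorem 2.** *There is an absolute constant $c>0$ with the following property. Take the market made of $J$ separate copies of the region in Section 2, so that $n=4hJ$ and $\nu_0\le\nu:=6J$. For every $\varepsilon\le1/2$ and $\delta\ge4/5$, some self-enforcing process has both $E[I(m_\tau)]$ and the expected number of rural hires divided by $n$ at least*
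$$
c\,\min\Big\{1,\sqrt{\nu/(\varepsilon n)}\Big\}.
$$

Together the two theorems give a threshold for bounded $q$ and $\beta$. If $\varepsilon n/\nu\to\infty$, dynamic enforcement disappears in every market with $\nu_0\le\nu$, however fast $\delta$ approaches one. If $\varepsilon n/\nu$ stays bounded, there are markets in which it moves a positive fraction of students to rural hospitals.

## 4 Large Market Analysis

Throughout this section $\varepsilon$, $q$ and $\beta$ are fixed and $n\to\infty$. Limits are uniform over discount factors and self-enforcing processes.

### 4.1 Continuous Quality

Hospital $f$ has a trait $\phi_f$ and a quality $a_f$. Student $w$ has a trait $\psi_w$ and a quality $b_w$. Traits are arbitrary nonrandom points of a fixed compact metric space. Payoffs are
$$
u_{fw}=U(\phi_f,a_f,\psi_w,b_w,\zeta_{fw}),\qquad v_{fw}=V(\phi_f,a_f,\psi_w,b_w,\eta_{fw}).
$$
Qualities and the shocks $\zeta_{fw},\eta_{fw}$ are independent and uniform on $[0,1]$. Hospital qualities are drawn once, and the other variables are drawn each period.

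The functions $U$ and $V$ are continuous and weakly increasing in the shock. The function $U$ takes values in $(0,1]$ and is strictly increasing in $b_w$. The function $V$ is strictly increasing in $a_f$ and may be negative, so students may find hospitals unacceptable. I call this a *smooth market*.

In the version with wages, each pair can also choose a wage $y$ from a finite subset of $[0,1]$, which may depend on $n$. The resulting payoffs are $u_{fw}-y$ and $v_{fw}+y$.

**Theorem 3.** *In a smooth market:*

1. *With or without wages, $E[I(m_\tau)]\to0$.*
2. *Without wages, let $m^*$ be any stable matching of the state in period $\tau$. Apart from a set of expected size $o(n)$, every hospital hires the same number of students in $m_\tau$ as in $m^*$, and the same students if it has a vacancy in $m^*$.*

Part 2 is the Rural Hospital Theorem, now valid for all history-dependent processes. Part 1 also covers no-poaching agreements: asymptotically, they cannot keep employers from making profitable offers.

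The result needs $\varepsilon>0$. Adding small quality terms to the example in Section 2 makes it smooth, and under known patience the trigger scheme described there still works for $\delta$ near one.

### 4.2 Random Preference Lists

Now there are $n$ urban hospitals with $q$ seats each, and $N=\lfloor\beta n\rfloor$ students, where $\beta>q$. There are no wages. In each period, every student independently draws a uniformly random ordered list of $d$ distinct hospitals. She has contracts only with these, and prefers each to being unmatched. Hospitals' values are independent draws from an atomless distribution with support $[u_0,1]$, where $0<u_0<1$. Unmatched students are the ones available to the rural sector.

**Theorem 4.**

1. *If $d\to\infty$, the expected number of urban vacancies in $m_\tau$ is $o(n)$.*
2. *If $d\ge2$ is fixed, there are $c>0$, $\underline\delta<1$ and $n_0$ such that the following holds for $\delta\ge\underline\delta$ and $n\ge n_0$. Some self-enforcing process makes, in expectation, at least $cn$ more students available to the rural sector than a stable matching does.*

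With $d=n$ this is Liu's large market with one quality class on each side. Under known patience, his Theorem 4 (in the 2020 version) enforces caps there. Part 1 shows that any $\varepsilon>0$ reverses that conclusion. Part 2 shows that his proposal survives when lists are short, because a hospital can then be punished by diverting a single applicant.

## 5 Conclusion

Dynamic enforcement in matching markets depends on the ability to punish many hospitals separately, and the niche number bounds that ability. When niches are few relative to the number of impatient hospitals, patience and perfect monitoring add almost nothing to static stability. Caps in such markets need subsidies or outside enforcement. When hospitals depend on a few particular applicants, self-enforcing caps can still work.

Three questions remain open here. I do not know whether the logarithm in Theorem 1 is needed. I have not characterized markets with several exactly tied quality classes, which can have linearly many niches. And I have assumed additive hospital payoffs, which excludes complementarities and peer effects.

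## A Appendix

### A.1 Proof of Theorem 1

#### A.1.1 Preliminaries

I use two standard facts.

- *Turán's theorem.* A graph with $r$ vertices and average degree $\bar d$ has an independent set of size at least $r/(\bar d+1)$.
- *Massart's (2000) lemma.* For $M$ vectors of Euclidean norm at most $\rho$, the expected maximum of their inner products with a vector of independent uniform signs is at most $\rho\sqrt{2\log M}$.

For a set $S$ of students and a matching $m$, let
$$
g_f(S,m)=\max\Big(\{0\}\cup\{u(z): f(z)=f,\ w(z)\in S,\ v(z)>v_{w(z)}(m)\}\Big).
$$
This is the best value that $f$ can obtain by poaching from $S$. It lies in $[0,1]$ and increases with $S$.

For integers $L\ge1$ and $1\le s\le\varepsilon n$, an *$(L,s)$-family* is a collection of at most $L^s$ nonempty sets of students, each of size at most $s$. Put
$$
\Delta(L,s)=\sqrt{\frac{s}{\varepsilon n}\log\frac{2eL\varepsilon n}{s}}.
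$$

**Lemma 1.** *Fix a state and an $(L,s)$-family $\mathcal S$. Taking expectations over $\theta$,*
$$
E\max_{S\in\mathcal S,\ m}\ \sum_f\Big(1-\frac{\theta_f}{\varepsilon}\Big)q_f\,g_f(S,m)\ \le\ 2qn\,\Delta(L,s).
$$

*Proof.* Since $g_f=\int_0^1\mathbf 1\{g_f>a\}\,da$, it suffices to prove the bound with $\mathbf 1\{g_f>a\}$ in place of $g_f$, for each fixed $a\in[0,1)$. Let $\mathcal A$ be the collection of sets $A=\{f:g_f(S,m)>a\}$ as $S$ and $m$ vary.

I first count the sets $A\cap D$ for a given set $D$ of hospitals. Let $c_{fw}$ be the largest $v(z)$ among contracts between $f$ and $w$ with $u(z)>a$, or $-\infty$ if there is none. Then $f\notin A$ exactly when $c_{fw}\le v_w(m)$ for all $w\in S$.

If $D\setminus A$ is nonempty, choose for each $w\in S$ a member of $D\setminus A$ that maximizes $c_{fw}$. Let $K$ be the set of chosen hospitals. Then
$$
D\setminus A=\{f\in D:\ c_{fw}\le\max_{f'\in K}c_{f'w}\text{ for all }w\in S\}.
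$$
Let $K=\emptyset$ encode the case $D\setminus A=\emptyset$. Thus $A\cap D$ is determined by $S$ and a subset $K\subseteq D$ of size at most $s$.

For $y\in(0,1]$ we have $\sum_{j\le s}\binom{|D|}{j}\le y^{-s}e^{y|D|}$. Taking $y=s/(2\varepsilon n)$, the number $M_D$ of sets $A\cap D$ satisfies
$$
\log M_D\le s\log\frac{2L\varepsilon n}{s}+\frac{s|D|}{2\varepsilon n}.
$$

Now let $\theta'$ be an independent copy of $\theta$, and let $D=\{f:\theta_f\ne\theta'_f\}$. Then $E|D|\le2\varepsilon n$, and so $E\log M_D\le s\log(2eL\varepsilon n/s)$. Given $D$, the differences $\theta'_f-\theta_f$ for $f\in D$ are independent uniform signs. By Jensen's inequality, Massart's lemma and the Cauchy–Schwarz inequality,
$$
E\max_{A\in\mathcal A}\sum_{f\in A}q_f(\varepsilon-\theta_f)\le E\max_{A\in\mathcal A}\sum_{f\in A}q_f(\theta'_f-\theta_f)\le q\sqrt{2\,E|D|\;E\log M_D}.
$$
The right side is at most $2q\varepsilon n\,\Delta(L,s)$. Divide by $\varepsilon$. ∎

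**Lemma 2.** *Let $\mathcal S$ be a random $(L,s)$-family, independent of types, states and play. Every self-enforcing process satisfies*
$$
E\max_{S\in\mathcal S}\sum_fq_f\,g_f(S,m_\tau)\ \le\ E\sum_fu_f(m_\tau)+3qn\,\Delta(L,s).
$$

*Proof.* Write $m=m_\tau$ and fix $S\in\mathcal S$. An impatient hospital has no profitable stage deviation, so $u_f(m)\ge0$. Suppose it employs nobody in $S$ and $g_f(S,m)>0$. Then it has no vacancy, and each of its contracts is worth at least $g_f(S,m)$. Otherwise it would poach. So $u_f(m)\ge q_fg_f(S,m)$ for every impatient hospital that employs nobody in $S$.

At most $s$ hospitals employ someone in $S$. Hence
$$
\sum_f\theta_fu_f(m)\ge\sum_f\theta_fq_fg_f(S,m)-qs,
$$
and therefore
$$
\sum_fq_fg_f(S,m)\le\frac1\varepsilon\sum_f\theta_fu_f(m)+\frac{qs}{\varepsilon}+\sum_f\Big(1-\frac{\theta_f}{\varepsilon}\Big)q_fg_f(S,m).
$$
Maximize over $S$ and take expectations. The first term on the right is bounded by (1). The second is at most $qn\Delta(L,s)$, because $s/(\varepsilon n)\le\Delta(L,s)$. The third is bounded by Lemma 1, since the state and $\mathcal S$ are independent of $\theta$. ∎

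A *batch* consists of $L$ students drawn independently and uniformly from the cohort.

**Lemma 3.** *Fix a state with $\nu_\gamma\le\nu$ and an individually rational matching $m$. Let $Y$ be a one-to-one set of contracts, each with $u(z)>\gamma$ and $v(z)\ge v_{w(z)}(m)$. Given $k$ independent batches, one can choose a student from each so that the resulting set $S$ satisfies*
$$
E\,\big|\{z\in Y:\ g_{f(z)}(S,m)<u(z)-\gamma\}\big|\ \le\ ne^{-k/(8\nu)}+\frac{2N}{L}+k.
$$

*Proof.* For $R\subseteq Y$ and $z'\in R$, define the *reach* of $z'$ to be $z'$ together with all $z\in R$ such that $z\to z'$. Call $z'$ *good* if its reach has size at least $D=|R|/(4\nu)$.

At least half of $R$ is good. Suppose not, and let $R'$ be the set of members that are not good. Join two of them if one points to the other. This graph has average degree less than $2(D-1)$. By Turán's theorem it has an independent set of size greater than $|R'|/(2D)>\nu$. That set is a niche system, a contradiction.

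Start with $R_0=Y$. If batch $i$ contains the student of a good $z'\in R_{i-1}$, choose that student and delete the reach of $z'$ to form $R_i$. Otherwise choose any student in the batch and put $R_i=R_{i-1}$.

Whenever $|R_{i-1}|\ge2N/L$, the first case occurs with probability at least $1-(1-1/L)^L\ge1/2$. So $X_i=|R_i|\,\mathbf 1\{|R_i|\ge2N/L\}$ satisfies $EX_i\le(1-\frac1{8\nu})EX_{i-1}$. It follows that
$$
E|R_k|\le ne^{-k/(8\nu)}+2N/L.
$$

Finally, suppose $z\to z'$ and $w(z')\in S$. Since $v(z')\ge v_{w(z')}(m)$, we get $g_{f(z)}(S,m)\ge u(z)-\gamma$. So the only exceptions are the members of $R_k$ and the at most $k$ chosen contracts $z'$. ∎

#### A.1.2 Completing the Proof

Let $\Lambda=\log(e\beta/x)\ge1$. If $18x\Lambda>1$, then $24\sqrt x\,\Lambda>2$ and the claim follows from $I\le2q$. Otherwise set
$$
k=\lceil8\nu\Lambda\rceil,\qquad s=2k,\qquad L=\lceil\beta/x\rceil .
$$
Then $16x\Lambda\le s/(\varepsilon n)\le18x\Lambda\le1$ and $L\le2\beta/x$. Hence $\log(2eL\varepsilon n/s)\le\log(\beta/x^2)\le2\Lambda$, which gives $\Delta(L,s)\le6\sqrt x\,\Lambda$.

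Draw $2k$ batches independently of everything else. Let $\mathcal S$ consist of the sets formed by taking one student from each batch. This is an $(L,s)$-family.

Condition on the state and on $m=m_\tau$, and let $m'$ attain $I(m)$. Let $H_f\in[0,1]$ be the largest of $0$ and the values of $f$'s contracts in $m\cup m'$. Then
$$
nI(m)\le\sum_fq_fH_f-\sum_fu_f(m). \tag{2}
$$

Let $Y_1$ contain each hospital's best contract in $m$, whenever that contract is worth more than $\gamma$. Define $Y_2$ in the same way from $m'$. If $\nu_\gamma\le\nu$, apply Lemma 3 to $Y_1$ with the first $k$ batches and to $Y_2$ with the rest. This yields $S\in\mathcal S$ such that $H_f\le g_f(S,m)+\gamma$ for all hospitals outside a set of expected size at most
$$
2n(x+2x+9x\Lambda)\le24nx\Lambda\le6n\sqrt x\,\Lambda .
$$
The last step uses $18x\Lambda\le1$ and $\Lambda\ge1$.

For the exceptional hospitals, and in states with $\nu_\gamma>\nu$, use $H_f\le1$. This gives
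$$
E\sum_fq_fH_f\le E\max_{S\in\mathcal S}\sum_fq_fg_f(S,m_\tau)+qn\big[\gamma+P(\nu_\gamma>\nu)+6\sqrt x\,\Lambda\big].
$$
Combining this with (2) and Lemma 2 proves the theorem. ∎

### A.2 Proof of Theorem 2

Run the following process separately in each region.

**The Threshold.** Let $X$ be binomial with parameters $2h-1$ and $\varepsilon$, and let $\sigma$ be its standard deviation. Let $k_0$ be the least integer with $P(X\le k_0)\ge1/2$. By Chebyshev's inequality, the integers $k\ge k_0$ within $2\sigma$ of the mean carry probability at least $1/4$. There are at most $4\sigma+1$ of them. So some $k$ satisfies
$$
P(X\le k)\ge\tfrac12,\qquad \pi:=P(X=k)\ge\frac1{4(4\sigma+1)}.
$$
With $x=\nu/(\varepsilon n)=3/(2\varepsilon h)$ we have $\sigma^2\le3/x$. Hence $\pi\ge\min\{1,\sqrt x\}/32$. Put $p=\pi/4$.

**The Process.** Let $m_R$ be a stable matching of the region after removing the urban hospitals that reported patience. Use $m_H$ in period $0$, whatever the reports.

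From period $1$ on, use $m_S$ forever if more than $k$ urban hospitals reported impatience or if any hospital has deviated. Otherwise, in each period, use $m_R$ with probability $p$ and $m_H$ with probability $1-p$. The reports of rural hospitals are ignored.

**Compliance.** All three matchings are individually rational. Rural hospitals, and urban hospitals that reported impatience, have no profitable stage deviation from any of them. A rural hospital cannot gain later either, because $m_S$ pays it $0$.

An urban hospital that reported patience can gain, by at most $1$, only when $m_R$ is recommended. By deviating it loses $1/2-p\ge1/4$ in each later period. This deters it when $\delta\ge4/5$.

**Reporting.** Reports do not affect period $0$, so impatient hospitals are indifferent. Consider a patient urban hospital, and let $X$ count the other impatient urban hospitals in its region.

From period $1$ on, truthful reporting pays $1-p$ per period if $X\le k$, and $1/2$ otherwise. Misreporting, with any deviation plan, pays at most $1$ if $X<k$, and at most $1/2$ otherwise. The expected advantage of truthful reporting is therefore at least $\pi/2-p>0$.

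**Rural Hires.** Under $m_R$, the number of rural hires equals the number of patient urban hospitals. The expected number of rural hires in $m_\tau$, summed over regions, is therefore
$$
\delta\,p\,\frac n2\,(1-\varepsilon)\,P(X\le k)\ \ge\ \frac{\pi n}{40}.
$$
Observation 1, applied region by region with $u_0=1/2$, gives $E[I(m_\tau)]\ge\pi/80$. ∎

### A.3 Proof of Theorem 3

#### A.3.1 Preliminaries

**Lemma 4.** *For all $\gamma,\alpha>0$ there is $\rho\in(0,\gamma]$ such that, with probability tending to one, every one-to-one set of at least $\alpha n$ hospital–student pairs contains:*

*(a) distinct pairs $(f,w),(f',w')$ with $u_{fw'}>u_{fw}-\gamma$ and $v_{fw'}>v_{f'w'}+\rho$; and*

*(b) distinct pairs $(f,w),(f',w')$ with $u_{fw'}>u_{fw}+\rho$ and $v_{fw'}>v_{f'w'}-\gamma$.*

*Proof.* I prove (a). Part (b) follows by exchanging the two sides, and one then takes the smallest of $\gamma$ and the two values of $\rho$. Write $\bar U,\bar V$ for $U,V$ evaluated at shock $1$.

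*Constants.* By uniform continuity, partition the students' trait–quality space into $M$ cells such that moving within a cell changes $\bar U$ by at most $\gamma/2$. Put $\alpha'=\alpha/M$ and $G=\lceil6\beta/\alpha'\rceil$. By compactness there is $\rho>0$ such that raising a hospital's quality by at least $1/G$ raises $\bar V$ by at least $3\rho$.

Partition the hospitals' trait space into $M'$ cells such that moving within a cell changes $\bar V$ by at most $\rho$. A *box* is the product of such a cell with one of $G$ equal quality intervals. Put $\kappa=\alpha'/(6M'G)$. Choose $\sigma\in(0,1)$ so that any shock of at least $1-\sigma$ gives $U>\bar U-\gamma/2$ and $V>\bar V-\rho$.

*Two likely events.* First, by Chebyshev's inequality, with probability tending to one each box holds at most $\kappa n$ hospitals more than a $1/G$ share of its cell.

Second, with probability tending to one, any $\kappa n$ hospitals and any $\kappa n$ students include a pair whose two shocks are both at least $1-\sigma$. Indeed, the failure probability is at most $2^{n+N}(1-\sigma^2)^{\kappa^2n^2}$.

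*Finding the pairs.* Assume both events, and take a one-to-one set of at least $\alpha n$ pairs. Retain at least $\alpha'n$ pairs whose students lie in one cell. Call a box *heavy* if it holds at least $\kappa n$ retained hospitals.

If every hospital cell had at most two heavy boxes, the number of retained pairs would be at most
$$
\frac{2\beta n}{G}+2M'\kappa n+M'G\kappa n\le\frac{\alpha'n}{3}+\frac{\alpha'n}{2}<\alpha'n.
$$
So some cell has three heavy boxes. The highest and the lowest of them are separated in quality by at least $1/G$.

By the second event, there are a retained hospital $f$ in the highest box and a student $w'$, partnered with some $f'$ in the lowest box, such that $\zeta_{fw'},\eta_{fw'}\ge1-\sigma$. Let $w$ be $f$'s partner. Then
$$
u_{fw'}>\bar U(f,w')-\gamma/2\ge\bar U(f,w)-\gamma\ge u_{fw}-\gamma,
$$
$$
v_{fw'}>\bar V(f,w')-\rho\ge\bar V(f',w')+\rho\ge v_{f'w'}+\rho .\qquad∎
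$$

#### A.3.2 Asymptotic Stability

Fix $\gamma,\alpha>0$. Any one-to-one set of at least $\lceil1/\gamma\rceil\alpha n$ contracts contains at least $\alpha n$ whose wages lie within $\gamma$ of one another. Apply Lemma 4(a) to these. Hospital $f$ can attract $w'$ at her current wage, and loses less than $2\gamma$ by substituting her for $w$.

Hence $P(\nu_{2\gamma}>\lceil1/\gamma\rceil\alpha n)\to0$. Apply Theorem 1 with tolerance $2\gamma$. Letting $n\to\infty$, then $\alpha\to0$, and then $\gamma\to0$ proves part 1.

#### A.3.3 Vacancies

There are now no wages. Let $u_0=\min U>0$. Let $\ell_f(m)$ be the value of $f$'s worst hire if $f$ is full in $m$, and $0$ otherwise.

Fix $\alpha\in(0,1)$, and let $\rho(\gamma)$ be given by Lemma 4. Put $K=\lceil1/\alpha\rceil$ and $\lambda_0=u_0$. For $0\le j<K$ define
$$
r_j=\rho(\lambda_j/2),\qquad\lambda_{j+1}=\rho(r_j)/2 .
$$
The sequence $\lambda_j$ is positive and decreasing. Assume that the conclusion of Lemma 4 holds for each of the finitely many values $\gamma\in\{\lambda_j/2,\ r_j:0\le j<K\}$. This has probability tending to one. Call a matching *nearly stable* if it is individually rational and $I\le\alpha\lambda_K$.

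**Claim.** *Let $m$ be nearly stable, let $\gamma$ be one of these values, and let $\rho=\rho(\gamma)$. Any matching contains at most $3q\alpha n$ pairs of each of the following two kinds:*

*(a) $u_{fw}\ge\ell_f(m)+2\gamma$ and $v_{fw}\ge v_w(m)-\rho$;*

*(b) $u_{fw}\ge\ell_f(m)-\rho/2$ and $v_{fw}\ge v_w(m)+\gamma$.*

Suppose there are more pairs of one kind. They contain a one-to-one set of more than $3\alpha n$ pairs. While at least $\alpha n$ remain, use the corresponding part of Lemma 4 to remove two pairs $(f,w),(f',w')$, and record $(f,w')$.

This records more than $\alpha n$ pairs, with distinct hospitals and distinct students. Each satisfies $v_{fw'}>v_{w'}(m)$ and $u_{fw'}>\ell_f(m)+\rho/2$. They form a set of offers, so $I(m)>\alpha\rho/2\ge\alpha\lambda_K$. This contradiction proves the claim.

Now let $m$ and $m'$ both be nearly stable, and define
$$
P_j=\{f:\ell_f(m)\ge\ell_f(m')+\lambda_j\},\qquad Q_j=\{w:v_w(m')>v_w(m)+r_j\}.
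$$
The sets $P_j$ increase with $j$, and their members are full in $m$. Members of $Q_j$ are matched in $m'$.

A pair in $m$ with $f\in P_j$ and $w\notin Q_j$ is of kind (a) relative to $m'$, with $\gamma=\lambda_j/2$. A pair in $m'$ with $w\in Q_j$ and $f\notin P_{j+1}$ is of kind (b) relative to $m$, with $\gamma=r_j$. The claim therefore gives
$$
\sum_{f\in P_j}q_f\ \le\ |Q_j|+3q\alpha n\ \le\ \sum_{f\in P_{j+1}}|m'(f)|+6q\alpha n .
$$

Let $D$ be the set of hospitals that are full in $m$ but not in $m'$. Then $D\subseteq P_0$, so the last sum is at most $\sum_{f\in P_{j+1}}q_f-|D|$. Averaging over $j=0,\dots,K-1$ and telescoping yields
$$
|D|\le qn/K+6q\alpha n\le7q\alpha n.
$$
The same bound holds with $m$ and $m'$ exchanged.

Next, if a hospital is partly filled in $m$, each of its pairs is of kind (a) relative to $m$, with $\gamma=\lambda_0/2$. So at most $3q\alpha n$ hospitals are partly filled in $m$, and likewise in $m'$.

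Altogether, all but $20q\alpha n$ hospitals are either full in both matchings or empty in both. Take $m=m_\tau$ and $m'=m^*$. By part 1 and Markov's inequality, $m_\tau$ is nearly stable with probability tending to one. Since $\alpha$ was arbitrary, part 2 follows. ∎

### A.4 Proof of Theorem 4

#### A.4.1 Long Lists

Fix $\xi\in(0,\varepsilon)$ and $\gamma\in(0,1)$. Let $S$ be a uniformly random set of $\lfloor\xi n\rfloor$ students, drawn independently of everything else. At least $N-qn$ students are unmatched in $m_\tau$. So with probability tending to one, $S$ contains at least $\kappa n$ unmatched students, where $\kappa=\xi(1-q/\beta)/2$.

Let $\chi>0$ be the probability that a value is at least $1-\gamma$. Fix a set of at least $\gamma n$ hospitals. By Maclaurin's inequality, the probability that a given student lists none of them that values her at $1-\gamma$ or more is at most $(1-\chi\gamma)^d$.

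Since $2^{n+N}(1-\chi\gamma)^{d\kappa n}\to0$, with probability tending to one any $\kappa n$ students and any $\gamma n$ hospitals are joined by a contract of value at least $1-\gamma$. When both likely events occur, $g_f(S,m_\tau)\ge1-\gamma$ for all but $\gamma n$ hospitals.

Lemma 2 with $L=1$ and $\mathcal S=\{S\}$ now gives
$$
\frac1{qn}E\sum_fu_f(m_\tau)\ \ge\ (1-\gamma)^2-3\sqrt{\frac\xi\varepsilon\log\frac{2e\varepsilon}{\xi}}-o(1).
$$
Each filled seat is worth at most $1$. Letting $\gamma,\xi\to0$ shows that the expected fraction of filled seats tends to one.

#### A.4.2 Short Lists

**Stars.** A *star* consists of $q+1$ students and the hospitals they list, subject to three conditions:

- the students all rank the same hospital, the *hub*, first;
- their other list entries are all distinct; and
- no other student lists any of these $r=1+(q+1)(d-1)$ hospitals.

Let $w^-$ and $w^+$ be the hub's worst and second-worst students in the star. Let $f^-$ and $f^+$ be their respective second choices. In the student-optimal stable matching $m^*$, the hub hires everyone but $w^-$, who joins $f^-$. By symmetry, all hospitals have the same expected payoff $\bar u$ in $m^*$.

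Given a set of *flagged* hospitals, modify $m^*$ within each star as follows.

- *Cap.* If no hospital in the star is flagged, leave $w^-$ unmatched with probability $p$.
- *Swap.* If $f^-$ is the only flagged hospital in the star, and the hub's values for $w^+$ and $w^-$ differ by at most $u_0$, assign $w^-$ to the hub and $w^+$ to $f^+$.

The result is individually rational. No flagged hospital has a profitable stage deviation from it. Outside the modified stars this follows from the stability of $m^*$. In a swapped star, the only student who lists $f^-$ has her first choice.

**Payoffs.** Suppose at least $(1-\varepsilon)n/3$ hospitals are unflagged, and fix a flagged hospital $f$. To build a swapped star with $f^-=f$, choose $q+1$ students in the order of the hub's ranking, and choose unflagged hospitals for the other $r-1$ positions. The number of choices is at least a positive constant times $n^{q+1}n^{r-1}=n^{(q+1)d}$.

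Each choice is realized with probability at least a positive constant times $n^{-(q+1)d}(1-rd/n)^N$, and these events are disjoint. So for large $n$, hospital $f$ loses its student in a swap with probability at least some constant $c_1>0$. The same count shows that the expected number of stars with no flagged hospital is at least $c_2n$, for a constant $c_2>0$.

Set $p=u_0c_1/2$. A flagged hospital then has expected stage payoff at most $\bar u-2p$.

In a swap, the hub loses at most $u_0$ and $f^+$ gains at least $u_0$. Swaps therefore do not reduce the total payoff of unflagged hospitals. By symmetry, they do not reduce the expected payoff of any one of them. Caps cost each at most $p$. So an unflagged hospital has expected stage payoff at least $\bar u-p$.

**The Process.** Use $m^*$ in period $0$. If fewer than $(1-\varepsilon)n/2$ hospitals report patience, use $m^*$ forever. Otherwise use the modified matching from period $1$ on. The flagged hospitals are those that reported impatience, together with the most recent hospital, if any, to have deviated while unflagged. For large $n$, at least $(1-\varepsilon)n/3$ hospitals are then unflagged at every history.

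**Incentives.** A flagged hospital gains nothing today by deviating, and its deviation changes nothing later. An unflagged hospital gains at most $q$ today and loses at least $p$ in every later period. It complies if $\delta\ge\underline\delta:=q/(q+p)$.

Reports do not affect period $0$, so impatient hospitals are willing to report truthfully. For a patient hospital, the others' reports put the modified matchings in force with probability $1-o(1)$, whatever it reports. In that event, misreporting leaves it flagged forever and costs at least $p$ per period, even with a deviation plan. Otherwise misreporting gains at most $q$ per period. So truthful reporting is optimal for large $n$, and the process is self-enforcing.

**Students Released.** Each cap leaves one more student unmatched than $m^*$ does, and swaps leave that number unchanged. Preferences are almost surely strict, so all stable matchings leave the same number unmatched. The expected increase is at least $(1-o(1))\,\underline\delta\,p\,c_2\,n$, which proves part 2. ∎
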